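\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cinf}{\mathcal{C}^{\infty}}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{A short proof of the entropy alternative for toroidal attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} Montealegre Mac\'ias and S\'anchez-Gabites proved that a toroidal attractor of a smooth diffeomorphism of $\R^3$ either has entropy at least $\log 2$, together with all its smooth toroidal continuations, or can be continued to a smooth knot of fixed points. We give a shorter and more elementary proof. The continuation is obtained from a radial contraction, without the Smale conjecture. The entropy bound is derived from Taylor's formula in a single induction, without assuming Yomdin's theorem.
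\end{abstract}

\maketitle

\section{Introduction}

The way in which a compactum $K$ lies in $\R^3$ can force every smooth dynamical system that has $K$ as an attractor to be chaotic on it. This happens for many \emph{toroidal} sets, the non-cellular compacta that have arbitrarily small solid tori as neighbourhoods (\cite{BS1}). Smooth knots, the standard solenoids and the Whitehead continuum are examples of toroidal sets.

Barge and S\'anchez-Gabites (\cite{BS2}) attached to a toroidal set $K$ a set of primes $p_i$, its \emph{prime divisors}, which record how these tori wind inside one another. Montealegre Mac\'ias and S\'anchez-Gabites (\cite{MS}) then showed that if $K$ is an attractor for a $\Cinf$ embedding $f$, the topological entropy satisfies
\begin{equation} \label{eq:main}
h(f|_K) \geq \log d(f;K) \geq \log \prod_i p_i,
\end{equation}
where $d(f;K)$ is an integer that they call the geometric degree. The last term does not involve $f$. Their main theorem adds that, up to continuation, prime divisors are the only obstruction to zero entropy:

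\begin{theorem}[{\cite[Theorem 1.1]{MS}}] \label{thm:main} Suppose that a $\Cinf$ diffeomorphism $f$ of $\R^3$ has a toroidal set $K$ as an attractor.
\begin{itemize}
\item[(i)] When $K$ has a prime divisor, $h(f|_K) \geq \log 2$, and the same bound holds at every stage of any $\Cinf$ continuation of $K$ through toroidal attractors.
\item[(ii)] When $K$ has none, there is a $\Cinf$ continuation through toroidal attractors from $K$ to a smooth knot on which the dynamics is the identity, and so has zero entropy.
\end{itemize}
\end{theorem}

As in \cite{MS}, the continuation in (ii) starts at an iterate of $f$. This cannot be avoided in general (Remark \ref{rem:iterate}). Related bounds that hold for homeomorphisms have recently been obtained from \v{C}ech cohomology (\cite{ABS}). They do not yield (i), since they are trivial for the Whitehead continuum.

Our purpose is to prove Theorem \ref{thm:main} and inequality \eqref{eq:main} by simpler means. We compare the three steps with those of \cite{MS}, the only earlier proof that we know.

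For (ii), the original argument deforms an iterate of $f$ until it is the identity on a whole solid torus. It uses Edwards' concentricity theorem (\cite{Edwards}), the mapping class group of the $2$--torus and Hatcher's proof of the Smale conjecture (\cite{Hatcher}). We observe that it is enough to make the map the identity on a \emph{curve}. A smooth map that fixes a curve pointwise multiplies the distance to it by a bounded factor, so a strong radial contraction turns the curve into the attractor, whatever the map does elsewhere in the torus.

The geometric degree is constructed in \cite{MS} for maps between toroidal sets with chosen bases, and its invariance under continuation is deduced from the Edwards--Kirby theorem (\cite{EK}). Here both its existence and its invariance follow directly from the multiplicativity of Schubert's geometric index.

For the entropy bound we keep the plan of \cite{MS}, which is to estimate the lengths of the iterates of a curve from both sides. The lower estimate takes one line with the area formula. For the upper one, \cite{MS} uses Yomdin's inequality (\cite{Yomdin}, \cite{Gromov}) and proves it in an appendix, by rescaling space and time and normalizing all derivatives up to a given order. We prove what is needed by a stripped-down form of Yomdin's subdivision argument, in which only the derivative of order $r$ is carried through the induction and the map is the iterate $f^r$, with the same $r$. This gives the explicit inequality
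\[ d(f;K)^r \leq 2rb\, e^{r h(f|_K)} \]
with $b$ independent of $r$, and it only remains to take $r$th roots. The subdivision method is Yomdin's. Interpolation of intermediate derivatives is also used in this context in \cite{Burguet}, and the dependence of Yomdin's constants on $r$ is studied in \cite{BLY}.

Section \ref{sec:background} contains the definitions and the classical facts that we use. No result of \cite{MS} is assumed. Section \ref{sec:degree} deals with the degree, Section \ref{sec:noprimes} proves (ii), and Section \ref{sec:entropy} proves \eqref{eq:main} and (i). Section \ref{sec:remarks} comments on the role of smoothness.

\section{Background} \label{sec:background}

Throughout, ``smooth'' means $\Cinf$ and $\mathbb{S}^1 = \R/\mathbb{Z}$.

\subsection{Solid tori and the geometric index} \label{sub:index} A smooth solid torus $T \subseteq \R^3$ is the image of a smooth embedding of $\mathbb{D}^2 \times \mathbb{S}^1$. Such an embedding gives coordinates $(z,\theta)$ on $T$, and the curve $\gamma(t) = (0,t)$ is a \emph{core} of $T$. We use the same letter for a curve and its image. A \emph{meridional disk} is a properly embedded disk whose boundary is essential in $\partial T$, for instance a level set of $\theta$. Cores, as sets, and meridional disks are each unique up to an isotopy of $T$.

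Let $T_1 \subseteq \inte T_0$ be solid tori. The \emph{geometric index} $N(T_1 \subseteq T_0)$ is the least number of points in which a core of $T_1$ meets a meridional disk of $T_0$ transverse to it. Its properties are due to Schubert (\cite[\S 9]{Schubert}; see also \cite{BS2}):
\begin{itemize}
\item[(N1)] Diffeomorphic pairs have the same index.
\item[(N2)] If $N(T_1 \subseteq T_0) = 0$, some $3$--cell $B$ satisfies $T_1 \subseteq B \subseteq T_0$.
\item[(N3)] If $T_2 \subseteq \inte T_1$, then $N(T_2 \subseteq T_0) = N(T_2 \subseteq T_1)\, N(T_1 \subseteq T_0)$.
\end{itemize}

Schubert works with polyhedra. As is usual in dimension three, the approximation and smoothing theorems (\cite{Moise}, \cite{Munkres}) allow us to take all tori, disks and knots to be smooth instead, and we do so.

\subsection{Knots} \label{sub:knots} An isotopy of knots will be a smooth family of embeddings of $\mathbb{S}^1$, so it keeps track of parametrizations. A diffeotopy is a smooth family $(G_\lambda)_{\lambda \in [0,1]}$ of diffeomorphisms with $G_0 = {\rm Id}$. We need two textbook results.
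\begin{itemize}
\item[(K1)] The genus of a connected sum of knots is the sum of their genera, and only the trivial knot has genus zero (\cite[Chapter 2]{Lickorish}).
\item[(K2)] If two knots $\alpha, \beta$ are isotopic within an open set $W \subseteq \R^3$, then $G_1 \circ \alpha = \beta$ for some diffeotopy of $\R^3$ with compact support in $W$ (\cite[Chapter 8, \S 1]{Hirsch}).
\end{itemize}

\subsection{Dynamics} Let $U \subseteq \R^3$ be open and $f : U \longrightarrow \R^3$ a smooth embedding.
\medskip

{\it Attractors.} A \emph{trapping region} is a compact set $P \subseteq U$ with $f(P) \subseteq \inte P$. Its \emph{attractor} is $K = \bigcap_{n \geq 0} f^n(P)$. One has $f(K) = K$, and each neighbourhood of $K$ contains $f^n(P)$ for all large $n$.
\medskip

{\it Continuations.} Let $f_\lambda : U \longrightarrow \R^3$, $\lambda \in [0,1]$, be smooth embeddings such that $f_\lambda(x)$ is continuous in $(\lambda,x)$, and let $K_\lambda$ be an attractor for $f_\lambda$. The family $(K_\lambda)$ is a \emph{continuation} if for each $\lambda_0$ there is a compact set $P$ which, for all $\lambda$ near $\lambda_0$, is a trapping region for $f_\lambda$ with attractor $K_\lambda$. We prove (i) for all such families of toroidal attractors. The family constructed for (ii) will consist of diffeomorphisms of $\R^3$ and will be smooth in $(\lambda,x)$.
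\medskip

{\it Entropy.} Let $g$ be a continuous self-map of a compact set $X \subseteq \R^3$. Write $S(n,\epsilon)$ for the least number of \emph{dynamical balls}
\[ B(x,n,\epsilon) = \{ y \in X : \|g^j(y) - g^j(x)\| < \epsilon \text{ for } 0 \leq j \leq n \}, \qquad x \in X, \]
that cover $X$. Then $h(g) = \sup_{\epsilon > 0} \limsup_n \frac{1}{n} \log S(n,\epsilon)$. It is standard that $h(g^r) = r h(g)$ and that $h(g)$ equals the entropy of $g$ on its nonwandering set (\cite{Bowen}, \cite[Chapters 7 and 8]{Walters}). If $P$ is a trapping region with attractor $K$, the nonwandering set of $f|_P$ lies in $K$. Hence
\begin{equation} \label{eq:bowen}
h(f^r|_X) \leq h(f^r|_P) = r\, h(f|_K)
\end{equation}
for every compact $X \subseteq P$ with $f^r(X) \subseteq X$.

\subsection{Toroidal sets} A compactum $K \subseteq \R^3$ is \emph{cellular} if it has arbitrarily small neighbourhoods that are $3$--cells. It is \emph{toroidal} if it is not cellular but has arbitrarily small neighbourhoods that are solid tori. These may be taken smooth, as in Subsection \ref{sub:index}. A \emph{basis} of $K$ is a neighbourhood basis $\{T_k\}$ of solid tori with $T_{k+1} \subseteq \inte T_k$.

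\section{Prime divisors and the degree of an attractor} \label{sec:degree}

\subsection{Prime divisors}

\begin{definition}[\cite{BS2}] Let $\{T_k\}$ be a basis of a toroidal set $K$. The \emph{prime divisors} of $K$ are the primes that divide infinitely many of the indices $N(T_{k+1} \subseteq T_k)$.
\end{definition}

The choice of basis is irrelevant. Given another basis $\{T'_i\}$ and any $l$, every pair $T_{k+1} \subseteq T_k$ with $k$ large is nested between $T'_l$ and some $T'_m$. By (N3), a prime that divides its index also divides $N(T'_{i+1} \subseteq T'_i)$ for some $i \geq l$.

\subsection{The degree} Let $K$ be a toroidal attractor for a smooth embedding $f$. We call a solid torus $T$ \emph{adapted} if it is a neighbourhood of $K$ contained in a trapping region for $K$. An exponent $r \geq 1$ is \emph{admissible} for $T$ if $f^r(T) \subseteq \inte T$. Adapted tori exist, and for each of them all large $r$ are admissible.

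\begin{proposition} \label{prop:degree} There is an integer $d = d(f;K) \geq 1$ such that
\begin{equation} \label{eq:degree}
N(f^r(T) \subseteq T) = d^r
\end{equation}
for every adapted $T$ and admissible $r$. The prime divisors of $K$ are the prime factors of $d$.
\end{proposition}

\begin{proof} Fix $T$ and put $a_r = N(f^r(T) \subseteq T)$ for admissible $r$. The tori $f^{kr}(T)$ form a basis of $K$, and by (N1) each has index $a_r$ in the preceding one. Since $K$ is not cellular, (N2) gives $a_r \geq 1$. The prime divisors of $K$ are thus the prime factors of $a_r$.

If $r$ and $s$ are admissible, (N3) gives $a_r^s = a_{rs} = a_s^r$. So $d := a_r^{1/r}$ does not depend on $r$. It is rational, because $d = a_{r+1}/a_r$ for large $r$, and a rational root of an integer is an integer.

Finally, let $T' \subseteq \inte T$ be adapted and take $r$ with $f^r(T) \subseteq \inte T'$. By (N1) and (N3), both $N(f^r(T) \subseteq T)$ and $N(f^r(T') \subseteq T')$ equal $N(f^r(T) \subseteq T')\, N(T' \subseteq T)$. Any two adapted tori contain a third in their interiors, so $d$ does not depend on $T$.
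\end{proof}

The quotient $a_{r+1}/a_r$ is the one that defines the geometric degree $d_{\mathcal{N}}(f;K)$ in \cite{MS}, where the rational root argument also appears.

\subsection{Behaviour under continuation}

\begin{proposition} \label{prop:invariance} Along a continuation through toroidal attractors the degree $d_\lambda = d(f_\lambda;K_\lambda)$ is constant. Hence so is the set of prime divisors of $K_\lambda$.
\end{proposition}

\begin{proof} It suffices to show that $d_\lambda = d_\mu$ for all $\lambda$ near a given $\mu$. Let $P$ be a common trapping region for these parameters. Choose a solid torus neighbourhood $T \subseteq P$ of $K_\mu$ and $r \geq 1$ with $f_\mu^r(P) \subseteq \inte T$, and write $g_\lambda = f_\lambda^r$. For $\lambda$ near $\mu$ we still have $g_\lambda(P) \subseteq \inte T$, so $T$ is adapted to $K_\lambda$ and $r$ is admissible. The thinner torus $T' = \{|z| \leq 1/2\}$ has index $1$ in $T$, so
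\[ N(g_\lambda(T') \subseteq T) = N(g_\lambda(T) \subseteq T) = d_\lambda^r. \]
For $\lambda$ near $\mu$ we also have
\[ g_\lambda(T') \subseteq \inte g_\mu(T) \qquad \text{and} \qquad g_\mu(T') \subseteq \inte g_\lambda(T). \]
The first inclusion is clear by continuity. For the second, fix $x \in \inte T'$. By continuity the connected set $g_\mu(T')$ contains the point $g_\lambda(x)$ of $g_\lambda(T)$ and misses its boundary $g_\lambda(\partial T)$.

By (N3), the first inclusion shows that $d_\mu^r$ divides $d_\lambda^r$ and the second that $d_\lambda^r$ divides $d_\mu^r$. So $d_\lambda = d_\mu$.
\end{proof}

\section{Attractors without prime divisors} \label{sec:noprimes}

The following statement is part (ii) of Theorem \ref{thm:main}.

\begin{theorem} \label{thm:knot} Let $f$ be a smooth diffeomorphism of $\R^3$ with a toroidal attractor $K$ that has no prime divisors. There are a smooth family of diffeomorphisms $g_\lambda$ of $\R^3$, with $g_0$ an iterate of $f$, and a continuation $(K_\lambda)$ of $K_0 = K$ through toroidal attractors of the $g_\lambda$, such that $K_1$ is a smooth knot fixed pointwise by $g_1$.
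\end{theorem}

\begin{remark} \label{rem:iterate} One cannot always take $g_0 = f$. Compose a contraction towards a round circle $K$ with a half turn about a diameter. The result acts as $-{\rm Id}$ on $\check{H}^1(K;\mathbb{Z}) = \mathbb{Z}$. This action persists under continuation, because $\check{H}^1(K_\lambda)$ is the direct limit of $\check{H}^1(P)$ under $f_\lambda^*$ and nearby maps $P \longrightarrow \inte P$ are homotopic. So no continuation starting at this map ends with the identity on the attractor.
\end{remark}

We deduce the theorem from two lemmas, whose proofs close the section. In both, $T \subseteq \R^3$ is a solid torus with core $\gamma$. For a closed curve $\alpha$ we write $\bar\alpha(t) = \alpha(-t)$.

\begin{lemma} \label{lem:core} Let $\alpha$ be a knot in $\inte T$ that meets some meridional disk in just one point, transversally. If $\alpha$ and $\gamma$ have the same genus, then $\alpha$ is isotopic in $\inte T$ to $\gamma$ or to $\bar\gamma$.
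\end{lemma}

\begin{lemma} \label{lem:contract} Let $\varphi : T \longrightarrow \inte T$ be a smooth map that fixes $\gamma$ pointwise. There is a diffeotopy $\Phi_\lambda$ of $\R^3$, supported in $\inte T$ and fixing $\gamma$ pointwise, such that $\bigcap_{n \geq 0} (\Phi_1 \circ \varphi)^n(T) = \gamma$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:knot}] Take an adapted torus $T$ with core $\gamma$ and an admissible $r$. By Proposition \ref{prop:degree} we have $d(f;K) = 1$, so the core $f^r \circ \gamma$ of $f^r(T)$ meets some meridional disk of $T$ once, transversally. It has the same genus as $\gamma$, since $f^r$ is a diffeomorphism of $\R^3$. Write $\sim$ for isotopy in $\inte T$, a relation that is preserved by $f^r$ and by reversal. Lemma \ref{lem:core} gives $f^r \circ \gamma \sim \gamma$ or $f^r \circ \gamma \sim \bar\gamma$. In both cases $g := f^{2r}$ satisfies $g \circ \gamma \sim \gamma$.

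By (K2) there is a diffeotopy $G_\lambda$ supported in $\inte T$ such that $G_1 \circ g$ fixes $\gamma$ pointwise. Apply Lemma \ref{lem:contract} to $\varphi = G_1 \circ g|_T$ and set
\[ g_\lambda = \Phi_\lambda \circ G_\lambda \circ g, \qquad K_\lambda = \bigcap_{n \geq 0} g_\lambda^n(T). \]
Both diffeotopies preserve $\inte T$, so $T$ is a trapping region for every $g_\lambda$. Thus $(K_\lambda)$ is a continuation from $K_0 = K$ to $K_1 = \gamma$, and $g_1$ is the identity on $\gamma$.

It remains to see that $K_\lambda$ is toroidal. The solid tori $g_\lambda^n(T)$ form a neighbourhood basis of it. Moreover $g_\lambda|_T$ is homotopic in $T$ to $g_1|_T$, so each loop $g_\lambda^n \circ \gamma$ is homotopic to $\gamma$ in $T$ and cannot lie in a $3$--cell inside $T$. Every neighbourhood of $K_\lambda$ contains one of these loops, so $K_\lambda$ is not cellular.
\end{proof}

The first lemma is a version for curves of Edwards' concentricity theorem (\cite{Edwards}). It rests on the classical fact that a satellite of index one is a connected sum (\cite{Schubert}). Genus and index are combined in a similar way in \cite{BS2}.

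\begin{proof}[Proof of Lemma \ref{lem:core}] After an isotopy we may assume that the disk is $\{\theta = 0\}$ and that $\alpha$ and $\gamma$ coincide, as sets, in a thin slab $\{|\theta| \leq \delta\}$. The closure of the rest of $T$ is a solid cylinder $Z$. Its axis is $\gamma \cap Z$, and $\alpha \cap Z$ is an arc with the same endpoints. Hence $\alpha$ is the connected sum of $\gamma$ with the knot $\kappa$ obtained by closing this arc along $\partial Z$. By (K1), $\kappa$ has genus zero and is trivial. That is, the arc is unknotted in $Z$, and an isotopy in $Z$ relative to its ends carries it to the axis. So $\alpha$ is isotopic in $\inte T$ to a reparametrization of $\gamma$. Finally, every diffeomorphism of $\mathbb{S}^1$ is isotopic to $t \longmapsto t$ or to $t \longmapsto -t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:contract}] The smooth function $z \circ \varphi$ vanishes where $z = 0$. By the mean value inequality there is $M \geq 1$ with
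\[ |z(\varphi(x))| \leq M |z(x)| \qquad \text{for all } x \in T. \]
Choose $0 < \rho < 1$ with $\varphi(T) \subseteq \{|z| \leq \rho\}$. Take a smooth vector field on $\R^3$, supported in $\inte T$, which on $\{|z| \leq \rho\}$ is given by $\dot z = -\log(2M)\, z$, $\dot\theta = 0$. Let $\Phi_\lambda$ be its flow. It fixes $\gamma$ pointwise, and $\Phi_1(z,\theta) = (z/(2M),\theta)$ on $\varphi(T)$. Therefore $|z(\Phi_1 \circ \varphi(x))| \leq |z(x)|/2$ on $T$, and so $\gamma \subseteq (\Phi_1 \circ \varphi)^n(T) \subseteq \{|z| \leq 2^{-n}\}$ for all $n$.
\end{proof}

\section{The bound on the entropy} \label{sec:entropy}

\begin{theorem} \label{thm:entropy} Every toroidal attractor $K$ of a smooth embedding $f : U \longrightarrow \R^3$ satisfies $h(f|_K) \geq \log d(f;K)$.
\end{theorem}

Together with Proposition \ref{prop:degree}, this gives \eqref{eq:main}. If $K$ has a prime divisor, Propositions \ref{prop:degree} and \ref{prop:invariance} show that the degree is at least $2$ all along any continuation of $K$ through toroidal attractors. So part (i) of Theorem \ref{thm:main} follows as well.

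The analytic input is the following estimate, proved below. We write $\ell$ for Euclidean length and $\|Dg\|$ for the operator norm of the derivative.

\begin{proposition} \label{prop:length} Let $T \subseteq \R^3$ be a solid torus, let $g : T \longrightarrow T$ and $\gamma : [0,1] \longrightarrow T$ be smooth, and let $b, r \geq 2$ be integers with $\max_T \|Dg\| < b^r$. Then there are $\epsilon, C > 0$ such that the covering numbers $S(n,\epsilon)$ of $g$ satisfy
\[ \ell(g^n \circ \gamma) \leq C\, (2rb)^n\, S(n,\epsilon) \qquad \text{for all } n \geq 0. \]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:entropy} from Proposition \ref{prop:length}] Let $P$ be a trapping region for $K$ and $T \subseteq P$ an adapted torus with core $\gamma$. Put $d = d(f;K)$ and fix an integer $b \geq 2$ larger than $\max_P \|Df\|$. Let $r \geq 2$ be admissible and $g = f^r|_T$. Since $f(P) \subseteq P$, we have $\max_T \|Dg\| < b^r$.

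For $n \geq 1$ the curve $\gamma_n = g^n \circ \gamma$ is a core of $f^{rn}(T)$. By Sard's theorem it is transverse to the meridional disk $\{\theta = s\}$ for almost every $s$, and then by \eqref{eq:degree} it meets that disk at least $d^{rn}$ times. The one-dimensional area formula gives
\[ d^{rn} \leq \int_{\mathbb{S}^1} \# (\theta \circ \gamma_n)^{-1}(s)\, ds = \int_0^1 |(\theta \circ \gamma_n)'(t)|\, dt \leq \max_T \|D\theta\| \cdot \ell(\gamma_n). \]
Apply Proposition \ref{prop:length} and compare exponential growth rates in $n$. With \eqref{eq:bowen} we obtain
\[ r \log d \leq \log(2rb) + h(g) \leq \log(2rb) + r\, h(f|_K). \]
Now divide by $r$ and let $r \rightarrow \infty$.
\end{proof}

To prove the proposition we use the following notation. Intervals are compact and nondegenerate. For a smooth curve $u$ in $\R^3$ and an interval $I$ of length $|I|$ in its domain, set
\[ [u]_{s,I} = |I|^s \max_{t \in I} \|u^{(s)}(t)\|, \qquad s \geq 0. \]
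These numbers are unchanged by affine changes of the parameter. Also $\ell(u|_I) \leq [u]_{1,I}$, and
\begin{equation} \label{eq:scale}
[u]_{s,J} \leq (|J|/|I|)^s\, [u]_{s,I} \qquad \text{for } J \subseteq I.
\end{equation}
The next lemma says that, where a curve is close to a given point, its $r$th derivative controls all the lower ones.

\begin{lemma} \label{lem:taylor} For each $r \geq 2$ there is $A \geq 1$ with the following property. If $[u]_{r,I} \leq \epsilon$ and $c \in \R^3$, then the set $F = \{t \in I : \|u(t) - c\| < \epsilon\}$ is covered by at most $2r$ intervals $J \subseteq I$ such that
\begin{equation} \label{eq:small}
[u]_{r,J} \leq \epsilon \qquad \text{and} \qquad [u]_{s,J} \leq A\epsilon \quad \text{for } 1 \leq s < r.
\end{equation}
\end{lemma}

\begin{proof} Assume $F \neq \emptyset$. Write $u - c = Q + R$, where $Q$ is the Taylor polynomial of order $r-1$ of $u - c$ at an endpoint of $I$. The mean value inequality gives
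\[ [R]_{0,I} \leq [R]_{1,I} \leq \ldots \leq [R]_{r,I} = [u]_{r,I} \leq \epsilon. \]
In particular the polynomial $\|Q\|^2 - 4\epsilon^2$ is negative on $F$. Its degree is at most $2r-2$, so its zeros cut $I$ into fewer than $2r$ intervals. Keep those intervals $J$ that meet $F$. On each of them $[Q]_{0,J} \leq 2\epsilon$.

The polynomial curves of degree less than $r$ on $[0,1]$ form a finite-dimensional space, on which differentiation is bounded for the supremum norm. By affine invariance, $[Q]_{s,J} \leq A' [Q]_{0,J}$ for $1 \leq s < r$, with $A'$ depending only on $r$. Together with \eqref{eq:scale}, this gives \eqref{eq:small} with $A = 2A'+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:length}] We first choose $\epsilon$. Let $L = \max_T \|Dg\|$. For a smooth curve $u$ in $T$, the chain rule expresses $(g \circ u)^{(r)}$ as $Dg(u)\, u^{(r)}$ plus a number of terms, depending only on $r$, of the form
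\[ D^k g(u) \big( u^{(s_1)}, \ldots, u^{(s_k)} \big), \qquad 2 \leq k \leq r, \quad 1 \leq s_i < r, \quad s_1 + \ldots + s_k = r. \]
Suppose that $u$ satisfies \eqref{eq:small} on $J$, with $\epsilon \leq 1$. After multiplication by $|J|^r$, each of these terms has norm at most $\max_T \|D^k g\|\, A^r \epsilon^2$ on $J$. Hence
\[ [g \circ u]_{r,J} \leq L\epsilon + C_1 \epsilon^2, \]
where $C_1$ depends only on $g$ and $r$. Since $L < b^r$, we can fix $\epsilon \in (0,1]$ with $L + C_1 \epsilon \leq b^r$. By \eqref{eq:scale} we then have:
\begin{itemize}
\item[$(*)$] If $u$ satisfies \eqref{eq:small} on $J$, and $J$ is cut into $b$ equal intervals $I'$, then $[g \circ u]_{r,I'} \leq \epsilon$ for each of them.
\end{itemize}

Write $\gamma_j = g^j \circ \gamma$. Cut $[0,1]$ into $m$ equal intervals $I$, with $m$ so large that $[\gamma]_{r,I} \leq \epsilon$ for each. Now fix any dynamical ball $B(x,n,\epsilon)$ and let $E = \gamma^{-1}(B(x,n,\epsilon))$.
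\smallskip

{\it Claim.} For $0 \leq j \leq n$, the set $E$ is covered by at most $m(2rb)^j$ intervals $I \subseteq [0,1]$ with $[\gamma_j]_{r,I} \leq \epsilon$.

{\it Proof of claim.} For $j = 0$ this is the choice of $m$. Let $I$ be one of the intervals at stage $j < n$. On $E$ we have $\|\gamma_j - g^j(x)\| < \epsilon$. So Lemma \ref{lem:taylor} covers $E \cap I$ by at most $2r$ intervals on which $\gamma_j$ satisfies \eqref{eq:small}. By $(*)$, cutting each of them into $b$ equal parts gives the intervals for stage $j+1$. $_{\blacksquare}$
\smallskip

Apply Lemma \ref{lem:taylor} once more, at stage $n$. It covers $E$ by at most $2rm(2rb)^n$ intervals $J$ with $\ell(\gamma_n|_J) \leq [\gamma_n]_{1,J} \leq A\epsilon$. Since $[0,1]$ is the union of $S(n,\epsilon)$ sets of the form $E$, the proposition holds with $C = 2rmA\epsilon$.
\end{proof}

\section{Final remarks} \label{sec:remarks}

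\subsection{} The constant $A$ and the higher derivatives of $f^r$ may grow very fast with $r$. They affect $\epsilon$ and $C$, but not the number $2rb$ of pieces that an interval produces at each step. This is why we never need to estimate them, and why a single limit $r \rightarrow \infty$ finishes the proof.

\subsection{} Section \ref{sec:degree} uses only the formal properties (N1)--(N3) of the index. It therefore applies unchanged to topological embeddings if one works with tame tori, as in \cite{MS}. Smoothness is really used in Lemma \ref{lem:contract}, through the Lipschitz constant $M$, and in Section \ref{sec:entropy}. Thus we have not reproved the analogue of Theorem \ref{thm:knot} for homeomorphisms, which is also in \cite{MS} but is not part of Theorem \ref{thm:main}. Nor do we answer the question, raised there, of whether \eqref{eq:main} holds for homeomorphisms.

\begin{thebibliography}{99}

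\bibitem{ABS}
N.~Averna, H.~Barge, and J.~J. S\'anchez-Gabites.
\newblock Homotopical lower bounds on the entropy of attractors.
\newblock Preprint, arXiv:2612.02210, 2026.

\bibitem{BS1}
H.~Barge and J.~J. S\'anchez-Gabites.
\newblock Knots and solenoids that cannot be attractors of self-homeomorphisms of $\mathbb{R}^3$.
\newblock {\em Int. Math. Res. Not.}, (13):10373--10407, 2021.

\bibitem{BS2}
H.~Barge and J.~J. S\'anchez-Gabites.
\newblock The geometric index and attractors of homeomorphisms of $\mathbb{R}^3$.
\newblock {\em Ergodic Theory Dynam. Systems}, 43:50--77, 2023.

\bibitem{Bowen}
R.~Bowen.
\newblock Topological entropy and axiom A.
\newblock In {\em Global Analysis}, Proc. Sympos. Pure Math. XIV, pages 23--41. Amer. Math. Soc., 1970.

\bibitem{Burguet}
D.~Burguet.
\newblock Symbolic extensions in intermediate smoothness on surfaces.
\newblock {\em Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 45:337--362, 2012.

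\bibitem{BLY}
D.~Burguet, G.~Liao, and J.~Yang.
\newblock Asymptotic $h$-expansiveness rate of $C^\infty$ maps.
\newblock {\em Proc. Lond. Math. Soc. (3)}, 111:381--419, 2015.

\bibitem{Edwards}
C.~H. Edwards.
\newblock Concentric solid tori in the $3$--sphere.
\newblock {\em Trans. Amer. Math. Soc.}, 102:1--17, 1962.

\bibitem{EK}
R.~D. Edwards and R.~C. Kirby.
\newblock Deformations of spaces of imbeddings.
\newblock {\em Ann. of Math. (2)}, 93:63--88, 1971.

\bibitem{Gromov}
M.~Gromov.
\newblock Entropy, homology and semialgebraic geometry.
\newblock {\em Ast\'erisque}, 145--146:225--240, 1987.

\bibitem{Hatcher}
A.~E. Hatcher.
\newblock A proof of the Smale conjecture, ${\rm Diff}(S^3) \simeq {\rm O}(4)$.
\newblock {\em Ann. of Math. (2)}, 117:553--607, 1983.

\bibitem{Hirsch}
M.~W. Hirsch.
\newblock {\em Differential topology}.
\newblock Graduate Texts in Mathematics 33. Springer, 1976.

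\bibitem{Lickorish}
W.~B.~R. Lickorish.
\newblock {\em An introduction to knot theory}.
\newblock Graduate Texts in Mathematics 175. Springer, 1997.

\bibitem{Moise}
E.~E. Moise.
\newblock {\em Geometric topology in dimensions 2 and 3}.
\newblock Graduate Texts in Mathematics 47. Springer, 1977.

\bibitem{MS}
P.~Montealegre Mac\'ias and J.~J. S\'anchez-Gabites.
\newblock Universal bounds on the entropy of toroidal attractors.
\newblock arXiv:2403.18780, 2024.

\bibitem{Munkres}
J.~Munkres.
\newblock Obstructions to the smoothing of piecewise-differentiable homeomorphisms.
\newblock {\em Ann. of Math. (2)}, 72:521--554, 1960.

\bibitem{Schubert}
H.~Schubert.
\newblock Knoten und Vollringe.
\newblock {\em Acta Math.}, 90:131--286, 1953.

\bibitem{Walters}
P.~Walters.
\newblock {\em An introduction to ergodic theory}.
\newblock Graduate Texts in Mathematics 79. Springer, 1982.

\bibitem{Yomdin}
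Y.~Yomdin.
\newblock Volume growth and entropy.
\newblock {\em Israel J. Math.}, 57:285--300, 1987.

\end{thebibliography}

\end{document}
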